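# Two-photon comb with noise-optimal wavelength conversion and extended fiber reach for quantum communication

Claude

*Autonomous unpublished manuscript*

## Abstract

A telecom two-photon comb must be wavelength converted before a visible quantum memory can store it, and converter noise limits how far its entanglement can be sent. Filters cannot remove noise that overlaps the comb teeth. In this theoretical study, we determine how small that in-band noise can be. Within the standard model of pump-induced noise, we prove a sum rule relating efficiency, noise and bandwidth for any passive network around a nonlinear waveguide. We then construct a converter that approaches this limit at every efficiency up to unity, in both conversion directions. For 4.6-MHz windows spaced by 116 MHz, the lossless design is within 7% of the many-tooth limit. Its noise is at least 23.6 times lower than that of any perfectly filtered single-pass or telecom-resonant converter using the same waveguide. In up-conversion at 60–100% efficiency, it is also lower than that of the previously proposed visible cavity, by factors of about 4 to 29. When converter noise is the only added background, the two-photon state that a perfectly filtered single-pass converter delivers over 20 km can be delivered over 157 km.

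## Introduction

Quantum networks need entanglement between distant memories, and quantum repeaters need many modes in parallel to supply it at useful rates [1]. Fibers favor telecom photons, whereas a memory such as Pr³⁺:YSO accepts visible photons in windows a few MHz wide.

Niizeki et al. [2] connected these requirements with a two-photon comb (TPC) at 1514 nm. It had a linewidth of 0.95 MHz, a tooth spacing of 116 MHz and an entanglement fidelity of up to 96.1%. After a total of 20 km of fiber and wavelength conversion (WC) to 606 nm, they observed $g^{(2)}_{s,i}(0)\approx3$, and they identified a filter for WC noise as the main route to improvement. Later experiments achieved frequency-multiplexed storage after a 10-km link [3], memories with 83 frequency windows [4], and storage of more than 8000 modes in a metropolitan network [5]. The last two avoid WC by generating one photon at the memory wavelength. A link that sends telecom photons to a visible memory still needs it.

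WC noise originates in Raman scattering and parasitic down-conversion of the pump [6][7]. Recent low-noise converters use very narrow filters [8]–[10], a quieter crystal [11], or two conversion steps [12]. Resonators for both wavelengths have been used to convert a single line [13]. The closest work is that of Murakami et al. [14]. They showed that a telecom cavity performs about as well as an external filter. They also proposed resonating the short wavelength instead, and estimated a signal-to-noise gain of finesse/π for a monochromatic input. The idea of resonating the quiet wavelength is theirs. It leaves open what is possible when a high efficiency is required across many windows of finite width.

In this study, we answer that question with a lower bound on the noise and an asymptotically matching design. The approach is in the tradition of Fano's broadband matching theory [15], which has recently been applied to quantum memories [16]. To our knowledge, both the noise bound and the design are new. All results are analytical; we report no experiment or simulation.

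## Results

*Converter specifications*

Let $a$ and $b$ be the flux-normalized telecom and visible amplitudes at detuning $\nu$ in a waveguide $0\le z\le L$. With an undepleted monochromatic pump,

$$
a'=\left(i\beta_a-\tfrac{\alpha_a}{2}\right)a-\kappa^*b+\sqrt{\rho}\,\xi,\qquad
b'=\left(i\beta_b-\tfrac{\alpha_b}{2}\right)b+\kappa a. \tag{1}
$$

The propagation constants $\beta_{a,b}$, losses $\alpha_{a,b}\ge0$ and coupling $\kappa$ may depend on $z$. The noise $\xi$ is circular Gaussian, white, δ-correlated in $z$, and of unit strength in normally ordered moments. Vacuum inputs do not contribute to these moments and are omitted.

This is the usual model of noise that is generated at the telecom wavelength and then converted [7]. It agrees with the quadratic pump dependence and the 25-GHz noise peak found in Ref. [2].

Both $\rho$ and $|\kappa|^2$ are proportional to the local pump power. We therefore write

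$$
\rho(z)\ge r|\kappa(z)|^2,\qquad N_0=r/L,
$$

with equality for ideal poling. The constant $r$ depends on the material, waveguide and wavelengths. All comparisons are made at equal $N_0$.

Each wavelength may be connected to an arbitrary passive, linear, time-invariant network. For up-conversion this means

$$
a(0)=p\,a(L)+q\,a_{\rm in},\qquad b(0)=f\,b(L),\qquad b_{\rm out}=t\,b(L). \tag{2}
$$

For down-conversion, $a(0)=p\,a(L)$, $a_{\rm out}=q\,a(L)$ and $b(0)=f\,b(L)+t\,b_{\rm in}$. The four coefficients are functions of $\nu$, and passivity gives

$$
|p|^2+|q|^2\le1,\qquad |f|^2+|t|^2\le1.
$$

We assume a unique steady state. With the pump off, the visible round-trip amplitude and intensity enhancement are

$$
G=f\exp\int_0^L\left(i\beta_b-\tfrac{\alpha_b}{2}\right)dz,\qquad E=\frac{|t|^2}{|1-G|^2}.
$$

A round trip takes at least some time $\tau>0$. By causality, $G(\nu)e^{-2\pi i\nu\tau}$ is analytic and bounded by 1 in the upper half-plane.

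We denote the conversion efficiency by $\eta(\nu)$ and the output noise, in photons per second per hertz, by $N(\nu)$. The memory accepts a set $\Omega$ of $K$ windows of width $W$ and spacing $\Delta$, with filling factor $d=W/\Delta$. Angle brackets denote averages over $\Omega$. A perfect filter passes the noise flux $KW\langle N\rangle$, so $\langle N\rangle$ is the quantity to minimize. For Ref. [2], $d=4.6/116\approx0.0397$.

*Noise limit of wavelength conversion*

Define

$$
\Phi(\eta)=\begin{cases}\left(1-\sqrt{1-\eta}\right)^2&\text{for up-conversion,}\\ \eta&\text{for down-conversion.}\end{cases}
$$

**Theorem 1.** Every converter of the above form satisfies

$$
E(\nu)N(\nu)\ge N_0\,\Phi(\eta(\nu)). \tag{3}
$$

On every frequency interval $I$ of length $B$, with $0/0$ read as 0,

$$
\int_I\frac{\Phi(\eta(\nu))}{N(\nu)}\,d\nu\le\frac{B+1/\tau}{N_0}. \tag{4}
$$

The proof is in Methods. Suppose now that $\eta\ge\eta_0$ throughout $\Omega$. If visible light is not recirculated ($f=0$), then $E\le1$ and

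$$
\langle N\rangle\ge N_0\,\Phi(\eta_0). \tag{5}
$$

We call such converters *conventional*. They may use any poling pattern, pump profile, pump cavity, telecom cavity or filter. The class includes the architectures demonstrated in Refs. [2], [7]–[11] and [14].

For an arbitrary network, Eq. (4) with $B=K\Delta$ and $\langle1/N\rangle\ge1/\langle N\rangle$ gives

$$
\langle N\rangle\ge\frac{d\,N_0\,\Phi(\eta_0)}{1+1/(K\Delta\tau)}. \tag{6}
$$

For a comb with many teeth, the floor (5) can thus be lowered by at most the filling factor.

*Comb-matched wavelength converter*

To approach Eq. (6), the visible enhancement must be about $1/d$ inside the windows and zero outside. Causality attaches a strongly varying phase to such a response, which would spoil the conversion away from the window centers. We cancel that phase with a second network at the telecom wavelength.

Call the waveguide *ideal* if it is lossless, uniformly pumped with $\rho=r|\kappa|^2$, and phase matched throughout $\Omega$, with a transit time of at most $1/\Delta$.

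**Theorem 2.** Let $0<d<1$ and $0<\eta_0\le1$. Choose $m>0$ with $m\tan(\pi d/2)<1$, and put

$$
\delta=\sqrt{1-m^2\tan^2\frac{\pi d}{2}},\qquad
\Gamma=\frac{1+\dfrac{1}{3(1+m^2)}}{\delta\left(1-\dfrac{d}{2\sqrt{1+m^2}}\right)^{2}}.
$$

For an ideal waveguide and any $\varepsilon>0$, there are a pump power and two finite networks of beam splitters and delay lines such that

$$
|\eta(\nu)-\eta_0|\le\varepsilon\ \text{ on }\Omega,\qquad
\langle N\rangle\le N_0\left[\Gamma d\,\Phi(\eta_0)+\varepsilon\right]. \tag{7}
$$

This holds in both directions, and the networks do not depend on $K$.

Taking $m=d^{-1/2}$ gives $\Gamma=1+O(d)$. Hence Eq. (6) is asymptotically exact, including its constant and its dependence on efficiency.

For the comb of Ref. [2], take $m=3$. Then $\delta\approx0.9823$ and

$$
\Gamma<1.066,\qquad \frac{1}{\Gamma d}>23.6. \tag{8}
$$

Table 1 compares the architectures. The single-cavity column applies the proposal of Ref. [14] to up-conversion in an ideal waveguide, for any finesse and pump power (Supplementary note 2). A single cavity loses its whole advantage as the required efficiency approaches unity. The comb-matched converter keeps the factor 23.6.

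| $\eta_0$ | Any conventional converter | Single visible cavity | **This work** | Limit (6), $K\to\infty$ |
|---|---|---|---|---|
| 0.60 | ≥ 0.135 | ≥ 0.0234 | **≤ 0.00571** | ≥ 0.00535 |
| 0.90 | ≥ 0.467 | ≥ 0.104 | **≤ 0.0198** | ≥ 0.0185 |
| 0.99 | ≥ 0.810 | ≥ 0.361 | **≤ 0.0343** | ≥ 0.0321 |
| → 1 | ≥ 1 | ≥ 1.23 | **≤ 0.0423** | ≥ 0.0396 |

**Table 1.** In-band up-conversion noise $\langle N\rangle/N_0$ when efficiency $\eta_0$ is required throughout every window, for $d=4.6/116$.

*Entanglement after fiber transmission*

Send each TPC photon through a fiber of transmittance $T$. Follow it with one converter per polarization, of flat efficiency $\eta_0$, and a perfect filter onto $\Omega$. We neglect dark counts and take fiber dispersion and polarization drift as compensated.

To all orders of multipair emission, the normalized two-photon state then depends on the link only through

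$$
u=\frac{KW\langle N\rangle}{\eta_0T} \tag{9}
$$

(Supplementary note 1). The same is true of $g^{(2)}_{s,i}$, the Bell-state fidelity and the CHSH parameter. The noise reduction can be used in two ways.

1. **Longer distance.** At equal efficiency, $T$ can be 23.6 times smaller without increasing $u$. At 0.2 dB/km, this adds $100\log_{10}23.6>137$ km over the two arms. The state that a conventional converter delivers over 20 km is therefore delivered over at least 157 km. The coincidence rate still falls with the added fiber loss.

2. **Higher rate.** Near unit efficiency, our up-converter has $\langle N\rangle/\eta_0\le0.0423N_0$. By Eq. (5), a conventional converter can be this quiet only if $\eta_0<0.156$. At that noise level and equal distance, our coincidence rate is more than 41 times higher.

## Discussion

A filter uses the gaps between the comb teeth to discard noise. Theorems 1 and 2 show that the gaps can be used a second time, to lower the noise inside the teeth by a further factor of about $d$, and that no passive network does substantially better. Improvements from quieter materials or pump wavelengths [11][12] act on $N_0$. They multiply with this gain wherever Eq. (1) applies.

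The main practical requirement is low loss in the visible loop. Such loss leaves the noise per up-converted photon unchanged, but it lowers the efficiency. With 1% round-trip loss, the unit-efficiency design retains a mean efficiency of at least 88%. Its noise is then still ten times below the conventional floor at that efficiency (Supplementary note 3). Conversely, a round-trip survival probability $s$ caps the gain at $1/(1-s)$. Recoupling at the roughly 60% level of Ref. [2] would allow a gain of only 2.5, so a low-loss integrated or bulk resonator is needed.

The lower bounds allow arbitrary loss and phase mismatch. The construction neglects telecom loss, waveguide loss, phase mismatch and noise generated directly in the visible. For a 25-GHz acceptance, mismatch lowers the weak-pump single-pass efficiency by about 10% at the edges of a 10-GHz memory band. We have not bounded the number of delay lines needed for a given $\varepsilon$. Networks containing squeezers [17] or modulators are outside Theorem 1.

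In summary, we have found the noise limit of passive wavelength conversion for a two-photon comb, together with a converter that approaches it. The improvement concerns the conversion and distribution stage of Ref. [2] and leaves the source unchanged. It is proved within the stated model and remains to be demonstrated experimentally.

## Methods

*Response functions*

Let $h(z)$ and $k(z)$ solve the transposed equations

$$
-h'=\left(i\beta_a-\tfrac{\alpha_a}{2}\right)h+\kappa k,\qquad
-k'=\left(i\beta_b-\tfrac{\alpha_b}{2}\right)k-j,\qquad j=\kappa^*h. \tag{10}
$$

The boundary conditions are

- $h(L)=p\,h(0)$ and $k(L)=t+f\,k(0)$ for up-conversion;
- $h(L)=q+p\,h(0)$ and $k(L)=f\,k(0)$ for down-conversion.

Equations (1) and (10) give $(ha+kb)'=h\sqrt\rho\,\xi$. For up-conversion, integrating and using Eq. (2) yields

$$
b_{\rm out}=q\,h(0)\,a_{\rm in}+\int_0^Lh\sqrt\rho\,\xi\,dz.
$$

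Thus $\eta=|q\,h(0)|^2$. The same calculation for down-conversion gives $\eta=|t\,k(0)|^2$. In both cases,

$$
N=\int_0^L\rho|h|^2dz\ \ge\ N_0L\int_0^L|j|^2dz. \tag{11}
$$

*Proof of Theorem 1*

**Up-conversion.** From Eq. (10),

$$
(|h|^2)'=\alpha_a|h|^2-2\,{\rm Re}(k^*j),\qquad (|k|^2)'=\alpha_b|k|^2+2\,{\rm Re}(k^*j).
$$

The first identity gives

$$
2\,{\rm Re}\int_0^L k^*j\,dz\ge(1-|p|^2)|h(0)|^2\ge\eta. \tag{12}
$$

Now hold the function $j$ fixed. For complex $y$, let $k_y$ solve the second equation of (10) with $k_y(L)=yt+f\,k_y(0)$. The solution is unique when $G\ne1$, which holds almost everywhere. Then $k_1=k$ and $k_y=k_0+yv$, where

$$
v(z)=\frac{t}{1-G}\exp\int_z^L\left(i\beta_b-\tfrac{\alpha_b}{2}\right)dz',\qquad |v|^2\le E.
$$

Put $X=\int v^*j\,dz$ and

$$
\Pi(y)=2\,{\rm Re}\int_0^L k_y^*j\,dz=\Pi(0)+2\,{\rm Re}(y^*X).
$$

The identity for $(|k|^2)'$ holds for every $k_y$. Together with $|t|^2+|f|^2\le1$ and the Cauchy–Schwarz inequality, it gives

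$$
\Pi(y)\le|yt+f\,k_y(0)|^2-|k_y(0)|^2\le|y|^2.
$$

Setting $y=X$ shows that $\Pi(0)\le-|X|^2$. By Eq. (12),

$$
\eta\le\Pi(1)\le2|X|-|X|^2,
$$

so $|X|\ge1-\sqrt{1-\eta}$. On the other hand, $|X|^2\le EL\int|j|^2dz\le EN/N_0$ by Eq. (11). This proves Eq. (3).

**Down-conversion.** Integrating the $k$ equation with $k(L)=f\,k(0)$ gives $|1-G|\,|k(0)|\le\int|j|\,dz$. Hence

$$
\eta=|t\,k(0)|^2\le EL\int_0^L|j|^2dz\le EN/N_0.
$$

**Sum rule.** We use Selberg's majorant [18]. For an interval $I$ of length $B$ and any $\tau>0$, there is an integrable function $\Lambda\ge\mathbf 1_I$ whose Fourier transform is supported in $[-\tau,\tau]$ and whose integral is $B+1/\tau$.

The function $\Lambda(\nu)e^{2\pi i\nu\tau}$ belongs to the Hardy space $H^1$ of the upper half-plane. For $n\ge1$, $G^ne^{-2\pi i\nu\tau}$ is bounded and analytic there. Their product $\Lambda G^n$ is therefore in $H^1$, so its integral vanishes. For $0<x<1$,

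$$
\int\Lambda\,\frac{1-x^2|G|^2}{|1-xG|^2}\,d\nu
=\int\Lambda\Big(1+2\,{\rm Re}\sum_{n\ge1}x^nG^n\Big)d\nu=B+\frac1\tau.
$$

Let $x\to1$. Fatou's lemma and $|t|^2\le1-|G|^2$ give $\int_IE\,d\nu\le B+1/\tau$. Combining this with Eq. (3) proves Eq. (4). ∎

*Proof of Theorem 2*

**Step 1: exact response.** Take $\kappa$ real and set $\theta=\kappa L$, $\sigma=\sin(\theta/2)$, $c=\cos(\theta/2)$ and $\gamma=\sigma/c$, with $0<\theta<\pi$. Absorb the common propagation phase into the round-trip amplitudes $P$ (telecom) and $G$ (visible). Use lossless networks, so that $|q|^2=1-|P|^2$ and $|t|^2=1-|G|^2$. Define

$$
Y_a=\frac1{\gamma^2}\,\frac{1-P}{1+P},\qquad Y_b=\frac{1+G}{1-G}. \tag{13}
$$

With $\zeta=z-L/2$ and midpoint values $h_c$ and $k_c$, Eq. (10) has the solution

$$
h=h_c\cos\kappa\zeta-k_c\sin\kappa\zeta,\qquad k=k_c\cos\kappa\zeta+h_c\sin\kappa\zeta.
$$

For up-conversion, the boundary conditions become

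$$
k_c=\gamma Y_ah_c,\qquad t=\sigma h_c(1-G)(Y_a+Y_b). \tag{14}
$$

Since $|t|^2/|1-G|^2={\rm Re}\,Y_b$,

$$
\eta=|h(0)|^2-|h(L)|^2=4\sigma^2|h_c|^2\,{\rm Re}\,Y_a
=\frac{4\,{\rm Re}\,Y_a\,{\rm Re}\,Y_b}{|Y_a+Y_b|^2}. \tag{15}
$$

Integrating $\rho|h|^2$ gives

$$
N=\frac{N_0\theta}{2}\Big[(\theta+\sin\theta)|h_c|^2+(\theta-\sin\theta)|k_c|^2\Big].
$$

We have $\theta/2\le\sigma/c$ and $\theta-\sin\theta=4\int_0^{\theta/2}\sin^2x\,dx\le4\sigma^3/(3c)$. Therefore

$$
N\le\frac{N_0\,\eta}{c^4\,{\rm Re}\,Y_a}\left(1+\frac{\sigma^4|Y_a|^2}{3}\right). \tag{16}
$$

For down-conversion, the boundary conditions give $k_c=-\gamma Y_bh_c$ and $q=\sigma\gamma h_c(1+P)(Y_a+Y_b)$, and $\eta=|k(0)|^2-|k(L)|^2$. The final expression in Eq. (15) is unchanged, and Eq. (16) holds with $Y_b$ in place of $Y_a$.

**Step 2: choice of networks.** Let $w=e^{i\varphi}$ with $\varphi=2\pi\nu/\Delta$. Every window corresponds to the arc $|\varphi|\le\pi d$. Put $\chi=(1-\sqrt{1-\eta_0})/2$, so that $0<\chi\le1/2$ and $4\chi(1-\chi)=\eta_0$. For $|w|<1$, define

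$$
H(w)=S\sqrt{1+m^2\Big(\frac{1-w}{1+w}\Big)^2},
$$

$$
Y_b(w)=\frac{\chi}{2\pi}\int_{-\pi d}^{\pi d}\frac{e^{i\varphi}+w}{e^{i\varphi}-w}\,H(e^{i\varphi})\,d\varphi,\qquad Y_a=H-Y_b. \tag{17}
$$

On the arc, $H=S\sqrt{1-m^2\tan^2(\varphi/2)}$ is real and lies in $[\delta S,S]$. Fix $S>0$ by $Y_b(0)=\chi d\langle H\rangle=1$, and fix the pump power by $\sigma^2=1/H(0)$. Then $Y_a(0)=\gamma^{-2}$, and

$$
\frac1{\chi d}\le S\le\frac1{\chi d\delta},\qquad
\sigma^2=\frac1{S\sqrt{1+m^2}}\le\frac{d}{2\sqrt{1+m^2}}. \tag{18}
$$

We must check that these functions describe passive causal networks. The variable $Z=(1-w)/(1+w)$ lies in the right half-plane, and $H=S\sqrt{mZ+i}\,\sqrt{mZ-i}$. Hence ${\rm Re}\,H>0$.

A positive harmonic function dominates the Poisson integral of its boundary values over any arc. Thus ${\rm Re}\,H\ge{\rm Re}\,Y_b/\chi$, and both $Y_a$ and $Y_b$ have positive real part. By Eq. (13), $P$ and $G$ are analytic, bounded by 1, and zero at $w=0$. Each therefore contains a delay $1/\Delta$, which accommodates the waveguide transit.

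**Step 3: performance.** On the open arc,

$$
Y_a+Y_b=H,\qquad {\rm Re}\,Y_b=\chi H,\qquad {\rm Re}\,Y_a=(1-\chi)H.
$$

Equation (15) gives $\eta=\eta_0$ exactly. Since $H\ge\delta/(\chi d)$,

$$
\frac{\eta_0}{{\rm Re}\,Y_a}=\frac{4\chi}{H}\le\frac d\delta\left(1-\sqrt{1-\eta_0}\right)^2,\qquad
\frac{\eta_0}{{\rm Re}\,Y_b}=\frac{4(1-\chi)}{H}\le\frac d\delta\,\eta_0.
$$

Because $Y_b(0)$ is real, Parseval's identity gives $\oint({\rm Im}\,Y_b)^2\le\oint({\rm Re}\,Y_b)^2$. The real part vanishes off the arc, so $\langle({\rm Im}\,Y_b)^2\rangle\le\chi^2S^2$. On the arc, ${\rm Im}\,Y_a=-{\rm Im}\,Y_b$. Consequently,

$$
\langle|Y_a|^2\rangle\le\left[(1-\chi)^2+\chi^2\right]S^2\le S^2,\qquad
\langle|Y_b|^2\rangle\le2\chi^2S^2\le S^2. \tag{19}
$$

Averaging Eq. (16) and inserting these bounds and Eq. (18) gives $\langle N\rangle\le\Gamma dN_0\Phi(\eta_0)$ in both directions.

**Step 4: finite networks.** Carry out the construction for a slightly larger filling factor $d'>d$. Then $Y_a$ and $Y_b$ are continuous up to a neighborhood of the closed arc of interest. The mean noise on that arc is at most $d'/d$ times its mean on the larger arc, so the bound changes arbitrarily little as $d'\to d$.

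Replace $Y_{a,b}(w)$ by Taylor polynomials of $Y_{a,b}(xw)$, with $x<1$. For $x$ close to 1 and sufficiently high degree, these polynomials approximate $Y_{a,b}$ uniformly on the arc. They keep the values at $w=0$ and have strictly positive real part on the closed disk.

The resulting $P$ and $G$ are rational and of modulus below 1. The Fejér–Riesz factorization supplies stable rational $q$ and $t$. A stable rational pair whose squared moduli sum to 1, such as $(G/w,t)$ or $(P/w,q)$, is realized by finitely many couplers, phase shifts and equal delays [19]. The closed loop is stable because $Y_a+Y_b$ has no zero in the closed disk. Equations (15) and (16) are continuous in $Y_{a,b}$, so Eq. (7) follows. ∎

## References

[1] N. Sangouard, C. Simon, H. de Riedmatten and N. Gisin, Rev. Mod. Phys. 83, 33 (2011).

[2] K. Niizeki et al., "Two-photon comb with wavelength conversion and 20-km distribution for quantum communication," arXiv:2010.05438.

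[3] K. Ito et al., Phys. Rev. Applied 19, 024070 (2023).

[4] H. Tateishi et al., arXiv:2511.16977.

[5] A. Gelmini Rodriguez et al., arXiv:2608.13177.

[6] J. S. Pelc, C. Langrock, Q. Zhang and M. M. Fejer, Opt. Lett. 35, 2804 (2010).

[7] N. Maring et al., arXiv:1801.03727.

[8] S. Wengerowsky, S. Duranti, L. Heller and H. de Riedmatten, arXiv:2412.15193.

[9] Y. Yang et al., arXiv:2603.01745.

[10] Z. Liao et al., arXiv:2604.23444.

[11] F. Mann et al., arXiv:2304.13459.

[12] D. Herrmann et al., arXiv:2607.22439.

[13] J.-Q. Wang et al., arXiv:2011.10352.

[14] S. Murakami et al., "Low-noise quantum frequency conversion with cavity enhancement of converted mode," arXiv:2409.05408.

[15] R. M. Fano, J. Franklin Inst. 249, 57 and 139 (1950).

[16] M. V. Churilov, arXiv:2607.10704.

[17] H. Shi and Q. Zhuang, "Overcoming the fundamental limit of quantum transduction via intraband entanglement," Optica Quantum 2, 475 (2024).

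[18] J. D. Vaaler, Bull. Amer. Math. Soc. 12, 183 (1985).

[19] K. Jinguji, J. Lightwave Technol. 14, 1882 (1996).

## Supplementary Information

### Supplementary note 1: Two-photon state after the link

A TPC below threshold with an undepleted continuous pump is a stationary, zero-mean Gaussian field. This remains true with polarization imbalance, linear loss, and the 50:50 splitter of Ref. [2]. Its normal moments connect equal detunings, and its anomalous moments connect $\nu$ with $-\nu$. We take $\Omega$ symmetric about degeneracy.

Let $A(\nu)=q\,h(0)$ be the conversion amplitude. All functions in our construction can be taken with real Taylor coefficients, so $A(-\nu)=A(\nu)^*$. In the limit $\varepsilon\to0$,

$$
A(\nu)A(-\nu)=|A(\nu)|^2=\eta_0\quad\text{on }\Omega.
$$

The dispersion of the two converters therefore cancels, and every second moment of the filtered source is multiplied by $\eta_0T$. We grant the conventional converter the same distortion-free response.

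By Wick's theorem, the polarization coincidence matrix at any delay has three terms. Two are products of moments between the arms. The independent converter noises do not affect them, and we call their sum at the filtered source $C$. The third is the product of the equal-time flux matrices, $J_1$ and $J_2$ at the filtered source. Each converter adds $KW\langle N\rangle$ to the flux of its polarization. The coincidence matrix is thus

$$
(\eta_0T)^2\left[C+(J_1+u\mathbb 1)\otimes(J_2+u\mathbb 1)\right],
$$

with $u$ given by Eq. (9). Normalizing by the trace, or by the product of the singles rates, removes the prefactor.

### Supplementary note 2: Comparison with a single visible cavity

Take an ideal waveguide with no telecom feedback ($P=0$), and let $G=ge^{i\psi}$ with constant $g<1$. To resonate every tooth, the cavity needs a round-trip time of at least $1/\Delta$. The phase $\psi$ then advances by at least $2\pi d$ across a window. For $d\le1/2$, it follows that $|\sin\psi|\ge\sin\pi d$ somewhere in the window.

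For up-conversion, $h(z)=k(L)\sin\kappa(L-z)$ and $k(L)=t/(1-G\cos\theta)$. Hence

$$
\frac N\eta\ge N_0M(\theta),\qquad M(\theta)=\frac{\theta(\theta-\sin\theta\cos\theta)}{2\sin^2\theta},
$$

and

$$
\eta\le\eta_1=\frac{(1-g^2)\sin^2\theta}{|1-G\cos\theta|^2},\qquad
1-\eta_1=\frac{|\cos\theta-G|^2}{|1-G\cos\theta|^2}.
$$

The imaginary part of $(\cos\theta-G)(1-G\cos\theta)e^{-i\psi}$ is $-(1-g^2)\cos\theta\sin\psi$. Therefore

$$
\frac{\sqrt{1-\eta_1}}{\eta_1}
=\frac{|\cos\theta-G|\,|1-G\cos\theta|}{(1-g^2)\sin^2\theta}
\ge\frac{|\cos\theta\sin\psi|}{\sin^2\theta}.
$$

Requiring $\eta\ge\eta_0$ throughout the window forces $\theta\ge\theta_*$, where $\theta_*\in(0,\pi/2]$ solves

$$
\sqrt{1-\eta_0}\,\sin^2\theta_*=\eta_0\sin(\pi d)\cos\theta_*.
$$

The representation $M(\theta)=\theta^2\int_0^1\left(\sin(\theta x)/\sin\theta\right)^2dx$ shows that $M$ increases on $(0,\pi/2]$. For larger $\theta$, $M(\theta)\ge\theta\int_0^\theta\sin^2x\,dx\ge M(\pi/2)$. Hence

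$$
\langle N\rangle\ge\eta_0N_0M(\theta_*).
$$

For $\eta_0=0.6$, $0.9$, $0.99$ and $1$, we obtain $\theta_*\approx0.3399$, $0.5759$, $0.9777$ and $\pi/2$. These give the entries in Table 1.

### Supplementary note 3: Loss in the visible loop

Suppose that only a fraction $s$ of the returning visible power re-enters the waveguide.

**Cap on the gain.** We have $|G|\le\sqrt{s(1-|t|^2)}$. By the Cauchy–Schwarz inequality, $|t|\sqrt{1-s}+|G|\le1$, so $E\le1/(1-s)$. By Eq. (3), this bounds the gain over the floor (5).

**Tolerance of the design.** Take the up-converter of Eq. (17) with $\eta_0=1$, and replace $G$ by $\sqrt s\,G$. The ratio $k_c/h_c$ is fixed by the telecom boundary condition alone, so $N/\eta$ is unchanged at each frequency. The new efficiency $\eta_s$ is at most 1, so the noise does not increase.

The ratio $k(0)/k(L)$ is also unchanged. Solving the visible boundary condition again and using Eq. (14) gives

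$$
\eta_s=\left|1+(1-\sqrt s)\,\frac{(Y_a-1)(Y_b-1)}{2H}\right|^{-2},
$$

where $Y_{a,b}$ are the lossless functions. On the arc, $Y_a=Y_b^*$ and ${\rm Re}\,Y_b\ge\delta/d>1/2$, so $|Y_{a,b}-1|\le|Y_b|$. By Eqs. (18) and (19), the mean modulus of the fraction is at most $1/(2d\delta^2)$. Convexity of $(1+x)^{-2}$ then gives

$$
\langle\eta_s\rangle\ge\left(1+\frac{1-\sqrt s}{2d\delta^2}\right)^{-2}.
$$

For $s=0.99$, $m=3$ and $d=4.6/116$, this exceeds 0.88. Because $\Phi$ is convex, Eq. (3) shows that a conventional converter with that mean efficiency has $\langle N\rangle\ge N_0\Phi(0.88)>0.427N_0$. This is more than ten times our bound of $0.0423N_0$.
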